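\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\cP}{\mathcal P}
\newcommand{\cL}{\mathcal L}
\newcommand{\dd}{{\rm d}}

\begin{document}
\title{On the inverse problem of calculus of variations\\ for scalar equations of any even order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give explicit necessary and sufficient conditions for an ordinary differential equation $u^{(2n)}=F(t,u,\dots,u^{(2n-1)})$, $n\ge3$, to admit a Lagrangian. Conditions of this kind were found by Fels for order four and by Jur\'a\v s for orders six and eight. We show that $n+1$ conditions suffice for every $n\ge4$. Of these, $n-1$ say that the $n$th root of a Jacobi last multiplier makes the linearized equation self-adjoint. The other two say that $\partial F/\partial u^{(2n-1)}$ contains neither $u^{(2n-1)}$ nor $u^{(2n-2)}$. Examples show that none of the conditions can be omitted. In particular, the fourth-order method of Nucci and Arthurs extends to all even orders, with or without the derivative of order $2n-1$.
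\end{abstract}

\section{Introduction}

Every scalar equation of second order has Lagrangians, and they can be computed from its Jacobi last multipliers \cite{Jacobi}, \cite{Whittaker}. In higher order a Lagrangian is the exception. Write $u_j=\dd^ju/\dd t^j$ and consider
\begin{equation}
u_{2n}=F(t,u_0,u_1,\dots,u_{2n-1}),\label{ode}
\end{equation}
with $F$ smooth. Subscripts on $F$ and $L$ denote partial derivatives, e.g.\ $F_j=\partial F/\partial u_j$. We say that (\ref{ode}) \emph{admits a Lagrangian} if near each point there is a function $L(t,u_0,\dots,u_n)$, with $L_{nn}\ne0$, such that
\begin{equation}
E(L):=\sum_{j=0}^n\Big(-\frac{\dd}{\dd t}\Big)^jL_j=(-1)^nL_{nn}\,(u_{2n}-F).\label{EL}
\end{equation}

For $n=2$ Fels \cite{Fels} proved that this happens if and only if
\begin{gather}
F_{333}=0,\label{Fels1}\\
F_1+\tfrac12D^2F_3-DF_2-\tfrac34F_3DF_3+\tfrac12F_2F_3+\tfrac18F_3^3=0,\label{Fels2}
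\end{gather}
where $D$ is the derivative along solutions. Nucci and Arthurs \cite{NA} obtained the Lagrangian from a Jacobi last multiplier in the subcase $F_3=0$. Ghose Choudhury, Guha and Kudryashov \cite{GGK} used the last multiplier for sixth-order Painlev\'e equations.

Several results hold for all $n$. Anderson and Thompson \cite{AT} showed that a Lagrangian corresponds to a closed two-form of a special shape. Jur\'a\v s \cite{Juras} constructed a two-form $\Pi$ such that a Lagrangian exists exactly when $\dd\Pi\equiv0$ modulo $\Pi$. He also proved that the Lagrangian is essentially unique, and found necessary conditions on $F$. For orders six and eight he reduced his criterion to three and five explicit conditions respectively (we follow the accounts in \cite{Chan}, \cite{GGK}). Doubrov and Zelenko \cite{DZ} showed that the two-form is determined, up to a factor, by the self-duality of the linearized equation, that is by the vanishing of its odd Wilczynski invariants. Chan \cite{Chan} described the admissible $F$ by an integral formula with free functions, and derived from it an algorithm for testing a given equation. To our knowledge, no explicit list of necessary and sufficient conditions like (\ref{Fels1})--(\ref{Fels2}) has been established beyond order eight.

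Here we give such a list for every order, and prove that it has no redundant entry. The new cases are those with $n\ge5$. The main point is that, besides self-duality, only \emph{two} conditions are needed, however large $n$ is.

Section 2 recalls the last multiplier and contains the theorem and its proof. Section 3 applies the theorem to two families of equations. Section 4 presents equations without a Lagrangian, each of which violates exactly one condition. Some remarks close the paper.

\section{Jacobi Last Multiplier}

All our considerations are local, so we take $F$ to be defined on a product of open intervals. Put $N=2n-1$ and
\[
D=\partial_t+u_1\partial_{u_0}+\dots+u_N\partial_{u_{N-1}}+F\partial_{u_N}.
\]
On functions of $t$ alone $D$ is just $\dd/\dd t$. A Jacobi last multiplier of (\ref{ode}) is a solution of
\begin{equation}
DM+F_NM=0.\label{JLM}
\end{equation}
Positive multipliers exist near every point, and the ratio of any two is a first integral. The linearization of (\ref{ode}) is the operator
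\[
\cL=\sum_{j=0}^{2n}c_jD^{2n-j},\qquad c_0=1,\quad c_j=-F_{2n-j}\quad(j\ge1).
\]
Let $\rho=M^{1/n}$. The operator
\[
\nabla=\rho^{-1}\circ D\circ\rho=D-\frac1nF_N
\]
does not depend on the choice of $M$. If an asterisk denotes the formal adjoint, Leibniz' rule gives
\begin{equation}
\rho\cL-(\rho\cL)^*=\rho\sum_{j=1}^{2n}S_jD^{2n-j},\qquad
S_j=c_j-\sum_{i=0}^j(-1)^i\binom{2n-i}{j-i}\nabla^{j-i}c_i .\label{S}
\end{equation}
Thus the $S_j$ are computed from $F$ by differentiation alone. One finds $S_1=S_2=0$ and
\[
\tfrac12S_3=c_3-(n-1)\nabla c_2+\tfrac16(n-1)(2n-1)\nabla^2c_1 .
\]
For $n=2$ the equation $S_3=0$ is (\ref{Fels2}).

\begin{theorem}
Let $n\ge3$. Equation (\ref{ode}) admits a Lagrangian if and only if
\begin{align}
&S_3=S_5=\dots=S_{2n-1}=0,\tag{A}\\
&\frac{\partial^2F}{\partial u_{2n-1}^2}=0,\tag{B}\\
&\frac{\partial^2F}{\partial u_{2n-1}\partial u_{2n-2}}=0\qquad\text{(required only if $n\ge4$)}.\tag{C}
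\end{align}
In that case there is a positive Jacobi last multiplier $M$ depending only on $t,u_0,\dots,u_n$. It is unique up to a constant factor, and the Lagrangian can be normalized so that
\begin{equation}
\frac{\partial^2L}{\partial u_n^2}=(-1)^nM^{1/n}.\label{ML}
\end{equation}
None of these conditions (three if $n=3$, and $n+1$ if $n\ge4$) follows from the others.
\end{theorem}

The operator in (\ref{S}) is skew-adjoint, so it is either zero or of odd order. Hence (A) holds if and only if all the $S_j$ vanish, that is, if and only if $\rho\cL$ is self-adjoint.

Once the conditions are verified, $F_N$ is the total derivative of a function $-\log M$ of $t,u_0,\dots,u_n$, so $M$ is found by quadratures. Then (\ref{ML}) gives
\[
L=(-1)^n\iint M^{1/n}\,\dd u_n\,\dd u_n+f(t,u_0,\dots,u_{n-1})+\frac{\dd}{\dd t}g(t,u_0,\dots,u_{n-1}).
\]
Here $g$ is an arbitrary gauge function, and the theorem guarantees that $f$ can be chosen to satisfy (\ref{EL}).

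We prove necessity in 2.1. In 2.2--2.4 we show that (A)--(C) force $F$ to be a polynomial of low weight in $u_{n+1},\dots,u_N$, which is the main step. In 2.5 we construct the Lagrangian. The independence of the conditions is proved in section 4.

\subsection{Weights, and necessity of the conditions}

Let $n\le m\le 2n-2$ and put
\[
r=2n-m,\qquad v_i=u_{m+i}\quad(0\le i\le r-1).
\]
Give $v_i$ the weight $i$. Let $\cP^m_w$ be the space of polynomials in $v_1,\dots,v_{r-1}$ of weight at most $w$, whose coefficients are smooth functions of $t,u_0,\dots,u_m$. For $w<0$ this space is zero. A polynomial whose terms all have the same weight is called isobaric.

If $F\in\cP^m_r$, then $D$ raises weights by at most one. Moreover $S_j$ is a polynomial without constant term in the quantities $D^lc_i$, $i\ge1$, and in each of its monomials the numbers $i+l$ add up to $j$. Hence, for $\epsilon\ge0$,
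\begin{equation}
F\in\cP^m_{r-\epsilon}\quad\Longrightarrow\quad c_j,\ S_j\in\cP^m_{j-\epsilon}\qquad(j\ge1).\label{wt}
\end{equation}

Suppose now that (\ref{EL}) holds, and choose the sign of $L$ so that $\rho=(-1)^nL_{nn}>0$. The linearization of an Euler--Lagrange expression is self-adjoint, and on solutions it equals $\rho\cL$. Comparing the coefficients of $D^{2n-1}$ in $\rho\cL=(\rho\cL)^*$ gives $nD\rho=c_1\rho$. So $M=\rho^n$ solves (\ref{JLM}), and (A) and (\ref{ML}) hold.

This $M$ is unique up to a factor, because a first integral $I(t,u_0,\dots,u_n)$ is constant. Indeed, the coefficients of $u_{n+1},u_n,\dots,u_1$ in $DI=0$ show in turn that $I$ does not depend on $u_n,u_{n-1},\dots,u_0$.

Finally, (\ref{EL}) involves at most $n$ total derivatives of functions of $t,u_0,\dots,u_n$, so that
\begin{equation}
F\in\cP^n_n.\label{shape}
\end{equation}
For $m=n$ the monomials $u_N^2$ and $u_Nu_{N-1}$ have weights $2n-2$ and $2n-3$. This gives (B) for $n\ge3$ and (C) for $n\ge4$.

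\subsection{Three lemmas}

We use the determinant evaluation of Mills, Robbins and Rumsey \cite{MRR}, in the form given in \cite{Kr}:
\begin{equation}
\det_{0\le i,j<p}\binom{\mu+i+j}{2i-j}
=\pm2^{\binom{p-1}2}\prod_{i=1}^{p-1}
\frac{(\mu+i+1)_{\lfloor (i+1)/2\rfloor}\,(-\mu-3p+i+\frac32)_{\lfloor i/2\rfloor}}{(i)_i},\label{MRR}
\end{equation}
where $(x)_k=x(x+1)\cdots(x+k-1)$. All we need is that it is nonzero for integers $\mu\ge0$.

\begin{lemma}\label{L1}
Let $H(x,y)$ be a symmetric homogeneous polynomial of degree $k$. Let $a>k$ be an integer with $a+k$ odd, and put $z=-x-y$. If $x^{k+1}$ divides $y^aH(x,y)-z^aH(x,z)$, then $H=0$.
\end{lemma}

\begin{proof}
Write $a-k=2\mu+1$, $q=\lfloor k/2\rfloor$ and $H=\sum_{j=0}^qh_j(xy)^jz^{k-2j}$. Then
\[
y^aH(x,y)-z^aH(x,z)=\sum_jh_jx^j(yz)^{k-2j}\big(y^{2\mu+1+3j}-z^{2\mu+1+3j}\big).
\]
Use the identity $y^p-z^p=(y-z)\sum_l(-1)^l\binom{p-1-l}{l}(yz)^l(y+z)^{p-1-2l}$, with $y+z=-x$ and $l=\mu+2j-i$. The right-hand side becomes
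\[
(y-z)\sum_{i\ge0}(-1)^{\mu+i}x^{2i}(yz)^{k+\mu-i}\sum_{j=0}^q\binom{\mu+i+j}{2i-j}(-1)^jh_j .
\]
Neither $y-z$ nor $yz$ is divisible by $x$. So the inner sums vanish for $i=0,\dots,q$, and (\ref{MRR}) gives $h_0=\dots=h_q=0$.
\end{proof}

In the rest of 2.2, and in 2.3 and 2.4, we assume $2\le r<n$. Then $m\ge r+2$ and $m\equiv r\pmod 2$. We write $[s]_k=s(s-1)\cdots(s-k+1)$.

\begin{lemma}\label{L2}
Let $K\neq0$ be a differential operator of order at most $r$ with $Kt^s=a(s)t^{s+\kappa}$ for all $s$, where $\kappa$ is an integer. Put $P(s)=[s]_m\,a(s-m)$. Then $KD^m$ is self-adjoint if and only if $P(s)=P(m-\kappa-1-s)$. In that case $\kappa\le r$, and $a(-m-i)=0$ for $1\le i\le\kappa$.
\end{lemma}

\begin{proof}
We have $KD^m=t^{\kappa-m}P(tD)$ and $(tD)^*=-tD-1$, which gives the first claim. Let $\kappa>0$. By the symmetry, $P$ vanishes at $-\kappa,\dots,m-\kappa-1$. Of these numbers $\min(\kappa,m)$ are negative, and so are roots of $a(s-m)$. The other claims follow because $\deg a\le r<m$.
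\end{proof}

For a function $G(v_0,\dots,v_{r-1})$ we write $G_i=\partial G/\partial v_i$ and $\ell_G=\sum_iG_iD^i$. Let $S_j^0[G]$ be the linear part of $S_j$, with the replacements
\[
D\to D_0=\sum_{i=0}^{r-2}v_{i+1}\partial_{v_i},\qquad c_i\to-G_{r-i}\ \ (1\le i\le r),\qquad c_i\to0\ \ (i>r).
\]
The linear part of $\nabla^jc_0$ is $D^{j-1}c_1/n$. Hence all the $S_j^0[G]$ vanish if and only if, along every polynomial $v(t)$ of degree less than $r$,
\begin{equation}
(\sigma D^r-\ell_G)D^m\quad\text{is self-adjoint, where}\quad n\sigma'=-G_{r-1}.\label{lin}
\end{equation}

\begin{lemma}\label{L3}
Let $G\ne0$ be a polynomial in $v_0,\dots,v_{r-1}$ with constant coefficients, homogeneous of degree $d\ge2$ and isobaric of weight $w\le r-1$. If all the $S_j^0[G]$ vanish, then $d=2$, $w=r-1$, and $G$ contains the monomial $v_0v_{r-1}$.
\end{lemma}

\begin{proof}
Suppose first that $G_{r-1}=0$. Take $\sigma=0$ in (\ref{lin}) and compare the coefficients of $D^e$:
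\begin{equation}
G_{e-m}=\sum_j(-1)^{m+j}\binom{m+j}{e}D_0^{m+j-e}G_j.\label{coef}
\end{equation}
Derivatives with a negative index are understood to be zero. Let $k\le r-1$ be the largest value of $i+j$ for which $G_{ij}\not\equiv0$. Put $B(x,y)=\sum_{i+j=k}G_{ij}x^iy^j$, with the coefficients evaluated at a point where they do not all vanish.

For $0\le i\le r-1$ apply $\partial_{v_i}$ to (\ref{coef}) with $e=m+k-i$. We have
\[
\partial_{v_i}D_0^lG_j=\sum_p\binom lpD_0^{l-p}G_{i-p,j},\qquad l=i+j-k,
\]
and by the choice of $k$ only the term $p=l$ survives. Thus
\[
G_{i,k-i}=\sum_j(-1)^{m+j}\binom{m+j}{e}G_{k-j,j}.
\]
The two sides are the coefficients of $x^iy^e$ in $y^mB(x,y)$ and in $z^mB(x,z)$. So $x^r$ divides the difference of these two polynomials. If $m+k$ is odd, Lemma \ref{L1} gives $B=0$. If $m+k$ is even, then $k\le r-2$, and Lemma \ref{L1} with $H=xyB$ and $a=m-1$ again gives $B=0$. This is a contradiction.

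Hence $G_{r-1}\ne0$. It follows that $w=r-1$ and that $G_{r-1}$ is a nonzero multiple of $v_0^{d-1}$. It remains to exclude $d\ge3$.

Take $v=t^{r-1}$ in (\ref{lin}), and take for $\sigma$ a monomial in $t$. Then $K=\sigma D^r-\ell_G$ is as in Lemma \ref{L2}, with $\deg a=r$ and $\kappa=(d-2)(r-1)$. Along this $v$ we have $G=\gamma t^{(d-1)(r-1)}$ for a constant $\gamma$. Euler's identity $\ell_Gv=d\cdot G$ gives $a(r-1)=-d\gamma$. The chain rule $\ell_Gv'=\dd G/\dd t$ gives $a(r-2)=-(d-1)\gamma$. Therefore
\begin{equation}
(d-1)\,a(r-1)=d\,a(r-2).\label{ratio}
\end{equation}
Since $\kappa\le r$, only two cases with $d\ge3$ are possible.

If $d=4$ and $r=2$, then $a(s)$ is proportional to $(s+m+1)(s+m+2)$. Now (\ref{ratio}) gives $m=5$, whereas $m=2n-2$ is even.

If $d=3$, then $P$ has the roots $1-r,\dots,m-1$, which are symmetric about $(m-r)/2$. Its one remaining root must be $(m-r)/2$ itself. So $a(s)$ is proportional to $(s+n)\prod_{i=1}^{r-1}(s+m+i)$, and (\ref{ratio}) reads
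\[
2(n+r-1)(2n+r-2)=3(n+r-2)(2n-1).
\]
This is equivalent to $(n-r-1)(2n+2r-5)=3$, which is impossible because $2n+2r-5\ge5$.
\end{proof}

\subsection{Polynomial dependence on one more derivative}

\begin{proposition}\label{P1}
Let $2\le r<n$, and let $F\in\cP^m_{r-1}$ satisfy {\rm(A)}. Then $F\in\cP^{m-1}_{r+1}$. If in addition $F_{N,m}=0$, then $F\in\cP^{m-1}_r$.
\end{proposition}

\begin{proof}
Put $k=r+1$ for the first claim and $k=r$ for the second. In this proof ``weight'' refers to $\cP^m$, and ``degree'' to the variables $v_0,\dots,v_{r-1}$. Thus $\cP^{m-1}_k$ consists of the polynomials in these variables in each term of which weight plus degree is at most $k$.

Suppose that $F\notin\cP^{m-1}_k$. Among the isobaric components of $F$ that are not in $\cP^{m-1}_k$, let $G$ be the one of highest weight $w$. Put $\delta=r-w\ge1$. Let $\tilde F\in\cP^{m-1}_k$ be the sum of the components of weight greater than $w$. A tilde will mark the objects attached to the equation $u_{2n}=\tilde F$. We claim that
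\begin{equation}
S_j-\tilde S_j\equiv S_j^0[G]\pmod{\cP^m_{j-\delta-1}},\label{diff}
\end{equation}
where $t,u_0,\dots,u_{m-1}$ are treated as parameters in $G$. This rests on three observations.
\begin{itemize}
\item $c_i$ and $\tilde c_i$ have weight at most $i-1$, by (\ref{wt}).
\item $c_i-\tilde c_i$ has weight at most $i-\delta$. Its component of that weight is $-G_{r-i}$ for $i\le r$, and zero for $i>r$.
\item $D-D_0$ does not raise weights, and $D-\tilde D=(F-\tilde F)\partial_{u_N}$ raises them by at most $1-\delta$.
\end{itemize}
Write $D^lc_i-\tilde D^l\tilde c_i=D^l(c_i-\tilde c_i)+(D^l-\tilde D^l)\tilde c_i$. The last term lies in $\cP^m_{i+l-\delta-1}$. Modulo that space the first term is $-D_0^lG_{r-i}$ for $i\le r$, and zero for $i>r$. This accounts for the linear terms of $S_j$. In a nonlinear monomial each further factor loses one more unit of weight. So (\ref{diff}) holds.

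Now $S_j=0$ by (A). By (\ref{wt}), applied with $m-1$ in place of $m$, we have $\tilde S_j\in\cP^{m-1}_{j-(r+1-k)}$. Taking components of weight $j-\delta$ in (\ref{diff}), we see that $S^0_j[G]$ is a polynomial of degree at most $k-w-1$.

Fix the parameters and a value $v_*$ of $v_0$. Let $G^{(d)}$ be the term of degree $d$ in the Taylor expansion of $G$ in $v_0-v_*,v_1,\dots,v_{r-1}$. Since $G\notin\cP^{m-1}_k$, these values can be chosen so that $G^{(d)}\ne0$ for some $d>k-w$. In particular $d\ge2$. The linear operator $S_j^0$ commutes with translations of $v_0$ and lowers degrees by exactly one. Hence $S_j^0[G^{(d)}]=0$ for all $j$.

By Lemma \ref{L3} we have $d=2$, $w=r-1$ and $F_{N,m}\not\equiv0$. If $k=r+1$, this contradicts $d>k-w$. If $k=r$, it contradicts the additional hypothesis.
\end{proof}

\subsection{No further conditions arise}

The next result is the reason why the list (B), (C) does not grow with $n$.

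\begin{proposition}\label{P2}
Let $4\le r<n$, and let $F\in\cP^m_r$ satisfy {\rm(A)}. Then $F_{N,m+1}=0$.
\end{proposition}

\begin{proof}
Let $G$ be the component of weight $r$ of $F$, with $t,u_0,\dots,u_{m-1}$ frozen. The component of weight $j$ of $S_j$ is the corresponding expression for the equation $u_{2n}=G(u_m,\dots,u_N)$. So this equation also satisfies (A). We have $G_{r-1}=g(v_0)v_1$, where $g=F_{N,m+1}$. Suppose that $g\ne0$ on some interval, and consider there the equation of order $r$
\begin{equation}
v^{(r)}=G(v,v',\dots,v^{(r-1)}).\label{model}
\end{equation}
Put $\rho(v)=\exp(-\frac1n\int g\,\dd v)$. For each solution $v(t)$ put
\[
R(t)=\rho(v(t)),\qquad K=R\,(D^r-\ell_G)=R\,D^r+nR'D^{r-1}+\cdots .
\]
Condition (A) says that $KD^m=(-1)^mD^mK^*$.

\smallskip\noindent
\emph{Step 1: $K$ has polynomial coefficients, and $\deg R\le2r$.}
The last identity shows that $K^*$ preserves the polynomials of degree less than $m$. (Such operators are familiar from quasi-exactly solvable problems \cite{Turbiner}.) Applying $K^*$ to $1,t,\dots,t^r$ shows that its coefficients are polynomials, and so are those of $K$. Split $K$ into homogeneous parts $K_\kappa$, where $K_\kappa$ shifts powers of $t$ by $\kappa$. Each $K_\kappa D^m$ is self-adjoint, so only $\kappa\le r$ occurs by Lemma \ref{L2}. Hence $\deg R\le 2r$.

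\smallskip\noindent
\emph{Step 2: exponents at a zero of $R$.}
Since $\dd\rho/\dd v\ne0$, we may take $R$ as the dependent variable in (\ref{model}). The new equation is again autonomous and isobaric of weight $r$, and all its solutions are polynomials of degree at most $2r$. So the variations of a given solution $R$ form an $r$-dimensional space $Y$ of polynomials. The kernel of $K$ is $\psi Y$, where $\psi=(\dd\rho/\dd v)^{-1}$ along $v(t)$. If $W$ is the Wronskian of $Y$, Abel's formula shows that $\psi^rW$ is a constant multiple of $R^{-n}$. Thus $\psi$ is an $r$th root of a rational function.

Let $t_0$ be a complex zero of $R$, of multiplicity $e<r$. By the above, $t_0$ is a regular singular point of $K$. Its exponents $\beta_1,\dots,\beta_r$ are obtained by adding a constant to the orders of vanishing $d_1<\dots<d_r$ of the elements of $Y\otimes\mathbb C$ at $t_0$. The coefficients of $K$ have no poles, so the indicial polynomial has the form
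\[
[s]_r+ne\,[s]_{r-1}+\sum_{i=r-e}^{r-2}k_i[s]_i
\]
with constants $k_i$. Hence $0,\dots,r-e-1$ are exponents. So the $\beta_i$ are distinct integers, at most $e$ of them are negative, and
\begin{equation}
\beta_1+\dots+\beta_r=\tfrac12r(r-1)-ne.\label{sum}
\end{equation}
We deduce that
\begin{equation}
d_1,\dots,d_{e+1}\ \text{are not consecutive integers}.\label{gap}
\end{equation}
Otherwise $\beta_1=\beta_{e+1}-e\ge-e$, and the sum (\ref{sum}) would be at least $\frac12r(r-1)-re$. This is impossible since $n>r$.

\smallskip\noindent
\emph{Step 3: a solution that violates (\ref{gap}).}
Take the initial data
\[
R(0)=a,\qquad R'(0)=\dots=R^{(r-2)}(0)=0,\qquad R^{(r-1)}(0)=(r-1)!\,b,
\]
where $a>0$ ranges over an interval. The derivative $R^{(k)}(0)$ is isobaric of weight $k$ in these data. So it vanishes unless $r-1$ divides $k$, and it is then proportional to $b^{k/(r-1)}$. Since $r\ge4$ we have $3(r-1)>2r$, and therefore
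\[
R=a+b\,t^{r-1}+\chi(a)\,b^2t^{2r-2}
\]
for some function $\chi$. The equation is invariant under translations and dilations of $t$, so $R'$ and $tR'$ belong to $Y$.

Suppose that $4a\chi(a)\ne1$ for some $a$, and take $b=1$. Then $R$ has a simple zero $t_0$. There $R'$ and $(t-t_0)R'$ vanish to orders $0$ and $1$. This contradicts (\ref{gap}) with $e=1$.

Suppose instead that $4a\chi(a)=1$ for all $a$. Then $R=Q^2$, with $Q=\alpha+\beta t^{r-1}$, is a solution for an open set of pairs $(\alpha,\beta)$. Take $\alpha\beta\ne0$, and let $t_0$ be a zero of $Q$; it is simple and nonzero. The space $Y$ contains $\partial_\alpha R$, $R'$ and $\partial_\beta R$, and hence $Q$, $t^{r-2}Q$ and $t^{r-1}Q$. The Wronskian of $1,t^{r-2},t^{r-1}$ does not vanish at $t_0$, so the orders $1,2,3$ all occur. Thus $(d_1,d_2,d_3)$ is $(0,1,2)$ or $(1,2,3)$. This contradicts (\ref{gap}) with $e=2$.
\end{proof}

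We can now show that (A)--(C) imply (\ref{shape}). By (B), the statement $F\in\cP^m_{r-1}$ holds for $r=2$. Suppose that it holds for some $r$ with $2\le r<n$. Proposition \ref{P1} gives $F\in\cP^{m-1}_{r+1}$, which is (\ref{shape}) if $r+1=n$.

If $r+1<n$, then $F_{N,m}=0$. For $r=2$ this is (C), and for $r\ge3$ it is Proposition \ref{P2} applied to the pair $(m-1,r+1)$. The second part of Proposition \ref{P1} then gives $F\in\cP^{m-1}_r$, which is our statement for $r+1$. So (\ref{shape}) follows by induction.

\subsection{Construction of the Lagrangian}

Assume (A) and (\ref{shape}), and let $\rho=M^{1/n}$ for any positive last multiplier $M$. We work with a two-form, as in \cite{AT}, \cite{Juras}, \cite{DZ}. The task is to show that it is closed for a suitable $M$.

Since $\rho\cL$ is self-adjoint, Lagrange's identity reads
\[
f\,\rho\cL h-h\,\rho\cL f=D\sum_{i+j\le N}\rho\,b_{ij}\,D^if\,D^jh,\qquad
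b_{ij}=\sum_{l=i}^{N-j}(-1)^l\binom li\nabla^{l-i}c_{N-j-l},
\]
and $b_{ij}=-b_{ji}$. Note that $b_{i,N-i}=(-1)^i$, and that $b_{ij}\in\cP^n_{N-i-j}$ by (\ref{shape}) and (\ref{wt}). Put
\[
\theta_i=\dd u_i-(Du_i)\,\dd t\quad(0\le i\le N),\qquad
\omega=\tfrac12\rho\sum_{i+j\le N}b_{ij}\,\theta_i\wedge\theta_j .
\]
The Lie derivative along $D$ sends $\theta_i$ to $\theta_{i+1}$ for $i<N$, and $\theta_N$ to $\sum_jF_j\theta_j$. By Lagrange's identity it annihilates $\omega$. Also $\iota_D\omega=0$. So $\omega$ is a nondegenerate two-form on the local space of solutions, which has dimension $2n$. On that space we have the Lefschetz decomposition
\[
\dd\omega=\lambda\wedge\omega+T,
\]
where $T$ is primitive, i.e.\ its contraction with the bivector $\omega^{-1}$ vanishes. We show that $T=0$.

Call $i_1+\dots+i_p$ the \emph{height} of $\theta_{i_1}\wedge\dots\wedge\theta_{i_p}$. Since $\iota_D\dd\omega=0$, the form $\dd\omega$ is a combination of products of the $\theta_i$. Modulo multiples of $\omega$ it equals
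\[
\Xi=\tfrac12\rho\sum_{i,j,k}\frac{\partial b_{ij}}{\partial u_k}\,\theta_k\wedge\theta_i\wedge\theta_j .
\]
A coefficient here vanishes if $k-n>N-i-j$. So all terms of $\Xi$ have height at most $3n-1$. Multiplication by $\omega$ raises heights by at most $N$. Contraction with $\omega^{-1}$ lowers them by at least $N$, since the inverse of the matrix $(b_{ij})$ has zero entries for $i+j<N$. Now $T$ is $\Xi$ minus a constant times the product of $\omega$ with the contraction of $\Xi$. Hence all terms of $T$ have height at most $3n-1$.

Suppose that $T\ne0$, and let $T_w$ be its component of greatest height $w$. As $T$ is invariant under $D$, we have $XT_w=0$. Here $X$ is the derivation, linear over functions, with $X\theta_i=\theta_{i+1}$ and $X\theta_N=0$. This $X$ is the raising operator of an irreducible representation of $\mathfrak{sl}_2$ on $V=\langle\theta_0,\dots,\theta_N\rangle$. Wherever it is nonzero, $T_w$ is thus a highest weight vector in $\Lambda^3V$, of $\mathfrak{sl}_2$-weight $2w-3N$. This number must be nonnegative, so $w=3n-1$, and $\Lambda^3V$ contains the two-dimensional representation.

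However, that representation does not occur. The generating function of the heights in $\Lambda^3V$ is
\[
q^3\,\frac{(1-q^{2n})(1-q^{2n-1})(1-q^{2n-2})}{(1-q)(1-q^2)(1-q^3)},
\]
and the multiplicity in question is the coefficient of $q^{3n-2}$ minus that of $q^{3n-3}$. It equals
\[
p(3n-5)-\big(p(n-3)+p(n-4)+p(n-5)\big),
\]
where $p(k)$ is the number of solutions of $2a+3b=k$ in nonnegative integers. For $k=3n-5$ the possible values of $b$ are $n-3,n-5,\dots$, so $p(3n-5)=\lfloor(n-1)/2\rfloor$. The bracket is the coefficient of $q^{n-3}$ in $1/((1-q)(1-q^2))$, which is also $\lfloor(n-1)/2\rfloor$. Hence $T=0$.

From $\dd\omega=\lambda\wedge\omega$ we get $\dd\lambda\wedge\omega=0$, and so $\dd\lambda=0$ because $2n\ge6$. Thus $\lambda=\dd\log I$ for a positive first integral $I$. Replacing $M$ by the last multiplier $M/I^n$ makes $\omega$ closed.

The form $\omega$ vanishes on the fibres on which $t,u_0,\dots,u_{n-1}$ are constant. Any local primitive of $\omega$ is therefore closed on these fibres. After subtracting an exact form it vanishes on them, so that
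\[
\omega=\dd\Theta,\qquad\Theta=L\,\dd t+\sum_{i=0}^{n-1}p_i\theta_i
\]
for some functions $L$ and $p_i$. The equation $\iota_D\dd\Theta=0$ reads
\[
\sum_{j=0}^NL_j\theta_j=\sum_{i=0}^{n-1}\big((Dp_i)\theta_i+p_i\theta_{i+1}\big).
\]
So $L$ depends only on $t,u_0,\dots,u_n$, and
\[
L_n=p_{n-1},\qquad L_i=Dp_i+p_{i-1}\quad(0<i<n),\qquad L_0=Dp_0 .
\]
Eliminating the $p_i$ shows that $E(L)$ vanishes when $u_{2n}=F$. The coefficient of $\theta_{n-1}\wedge\theta_n$ in $\omega=\dd\Theta$ gives $L_{nn}=(-1)^n\rho\neq0$. Since $E(L)$ is affine in $u_{2n}$, with leading coefficient $(-1)^nL_{nn}$, identity (\ref{EL}) follows. This proves that (A)--(C) are sufficient.

\section{Two examples}

The Lagrangians below are elementary, and serve only to show how the theorem is used.

\subsection{Equations without the derivative of order $2n-1$}

If $F_{2n-1}=0$, then (B) and (C) hold trivially and $M=1$. So a Lagrangian exists if and only if
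\begin{equation}
F_k=\sum_{i=k}^{2n-2}(-1)^i\binom ikD^{i-k}F_i,\qquad k=1,3,\dots,2n-3.\label{nolast}
\end{equation}
For $n=2$ formula (\ref{nolast}) is the constraint $F_1=DF_2$ of \cite{NA}. As an illustration take $n\ge3$ and
\[
u_{2n}=a\,u_0u_4+b\,u_1u_3+c\,u_2^2+f(t,u_0),
\]
with constants $a,b,c$. The cases $k=3$ and $k=1$ of (\ref{nolast}) give $b=2a$ and $5b=4a+4c$, and the other cases hold identically. Thus a Lagrangian exists exactly when $b=2a$ and $c=3a/2$. It is
\[
L=\frac{(-1)^n}{2}u_n^2-\frac a2u_0u_2^2-\int f\,\dd u_0+\frac{\dd g}{\dd t}.
\]

\subsection{The radial polyharmonic equation}

Let $\Delta=\dd^2/\dd t^2+(k-1)t^{-1}\dd/\dd t$ for $t>0$, and consider $\Delta^nu=f(t,u)$. Here $F_N=-n(k-1)/t$, so (B) and (C) hold and $M=t^{n(k-1)}$. Its $n$th root $t^{k-1}$ makes $\Delta^n-\partial f/\partial u$ self-adjoint, so (A) holds as well. For even $n$ we obtain
\[
L=t^{k-1}\Big(\tfrac12(\Delta^{n/2}u)^2-\int f\,\dd u\Big)+\frac{\dd g}{\dd t}.
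\]
For odd $n$ the first term in the bracket is replaced by $-\frac12\big(\frac{\dd}{\dd t}\Delta^{(n-1)/2}u\big)^2$. Both expressions agree with (\ref{ML}).

\section{More equations of even order}

We complete the proof of the theorem by showing that each condition can fail while all the others hold.

Let $j$ be odd, with $3\le j\le 2n-1$. The linear equation $u_{2n}+u_{2n-j}=0$ satisfies (B) and (C). It has $S_j=2$, and all the other $S_i$ vanish.

For (B) and (C) we need the following fact. If $m+r=2n$ and $Q(t)$ is a nonzero polynomial of degree at most two, then
\begin{equation}
Q^{r-n}\circ D^r\circ Q^n\circ D^m\quad\text{is self-adjoint}.\label{Bol}
\end{equation}
For $Q=t$ we use the first claim of Lemma \ref{L2}, whose proof holds for all $r$. Here $\kappa=0$, and $P(s)=[s]_m[s-m+n]_r$ is invariant under $s\to m-1-s$.

Next we use Bol's identity \cite{Bol}: under M\"obius transformations $D^k$ is a covariant operator from densities of weight $(1-k)/2$ to densities of weight $(1+k)/2$. Regard $Q$ as a density of weight $-1$. Then the operator in (\ref{Bol}) is covariant from weight $(1-m)/2$ to the dual weight $(1+m)/2$, so its self-adjointness is preserved by M\"obius transformations. This proves (\ref{Bol}) whenever $Q$ has two distinct real zeros. The assertion is a rational identity in the coefficients of $Q$, so it holds in general.

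Now put $Q=u_m^{-1/(n-1)}$, where $u_m>0$. The variation of $Q$ is a constant times $Q^n\,\delta u_m$. Hence an equation $\dd^rQ/\dd t^r={\rm const}$ has
\[
\cL=Q^{-n}\circ D^r\circ Q^n\circ D^m,\qquad\rho=Q^r .
\]
By (\ref{Bol}) it satisfies (A), provided that $Q$ has degree at most two along every solution. We use two such equations.

The equation $\dd Q/\dd t=-1/(n-1)$, with $r=1$, is
\begin{equation}
u_{2n}=u_{2n-1}^{\,n/(n-1)}.\label{ex1}
\end{equation}
It satisfies (A) and (C), but not (B). The equation $\dd^3Q/\dd t^3=0$, with $r=3$, is
\begin{equation}
u_{2n}=\frac{3n}{n-1}\,\frac{u_{2n-2}\,u_{2n-1}}{u_{2n-3}}-\frac{n(2n-1)}{(n-1)^2}\,\frac{u_{2n-2}^3}{u_{2n-3}^2}.\label{ex2}
\end{equation}
It satisfies (A) and (B), but not (C). The theorem is now proved.

In particular (\ref{ex1}) has no Lagrangian for $n\ge3$, and (\ref{ex2}) has none for $n\ge4$. The sixth-order criterion is quoted in \cite{GGK} with only the two conditions that correspond to (A). The equation $u_6=u_5^{3/2}$ shows that a third one is needed.

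\section{Final remarks}

The following points seem worth noting.
\begin{itemize}
\item In order $2n$ the Lagrangian is governed by the $n$th root of the last multiplier. Relation (\ref{ML}) is recorded for $n=2,3$ in \cite{GGK}, and for general $n$ it can be read from the formulae of \cite{Chan}. The theorem says exactly when it can be applied.
\item A Lagrangian forces $F_{ij}=0$ whenever $i+j>3n$, by (\ref{shape}). The number of these conditions grows quadratically with $n$. In the presence of (A) they all follow from (B) and (C). The same two derivatives occur in Doubrov's criterion for contact equivalence to the trivial equation \cite{Doubrov}.
\item Self-duality of the linearized equation does not by itself give a Lagrangian in any order $2n\ge6$, as (\ref{ex1}) shows.
\end{itemize}

Together with Jacobi's result for order two and Fels' result for order four, the theorem gives explicit local conditions for scalar equations of every even order. We have not considered global obstructions, or systems of equations, for which the multiplier is a matrix.

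\end{document}
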